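\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{nfl}{Normal Form Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\omin}{\underline{\omega}}
\newcommand{\omax}{\overline{\omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof of the Steep Nekhoroshev Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By induction on the dimension of the space spanned by the resonances that an
orbit meets in a time interval, we give a short proof, with explicit constants,
of Nekhoroshev's theorem for steep Hamiltonians with the exponents
$a=1/(2n\alpha_1\cdots\alpha_{n-2})$ and $b=a/\alpha_{n-1}$ of Guzzo, Chierchia
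and Benettin. The proof needs no covering of action space and no
non--overlapping lemma.
\end{abstract}

\section{Introduction and results}

\noindent
{\it {\bf A}. Motivations.}
Nekhoroshev's theorem \cite{N77,N79} concerns real--analytic Hamiltonians
\begin{equation}\label{ham}
H(I,\varphi)=h(I)+\eps f(I,\varphi),\qquad (I,\varphi)\in U\times\T^n,
\end{equation}
with $U\subseteq\R^n$ open, $\T^n=\R^n/(2\pi\Z)^n$ and $\eps$ small. It asserts
that, if $h$ is steep (see \eqref{steep} below), the actions of every motion
change by $O(\eps^b)$ during a time of order $\exp(c/\eps^a)$. In the original
proof, $1/a$ grows at least quadratically with $n$. Guzzo, Chierchia and
Benettin \cite{GCB} obtained $a=1/(2n\alpha_1\cdots\alpha_{n-2})$ and
$b=a/\alpha_{n-1}$, where the $\alpha_j$ are the steepness indices. To our
knowledge these are the best values known for a general steep $h$.

Their proof refines the scheme of \cite{N77,N79,BGG}. Action space is covered by
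resonant blocks, and the blocks are enlarged along the planes of fast drift. A
delicate lemma shows that an enlarged block meets no other resonant zone of the
same multiplicity. The orbit is then followed from block to block until it is
trapped.

\medskip\noindent
Simpler proofs are known under stronger hypotheses or with weaker conclusions.
For quasi--convex $h$, conservation of energy confines the actions \cite{BG},
and one obtains $a=b=1/(2n)$ either by simultaneous approximation \cite{L,LN} or
from a covering whose widths depend on the volumes of the resonant lattices
\cite{P}. In that case $a$ can be increased at the expense of $b$ \cite{BM}. For
$h=\|I\|^2/2$ and smooth $f$ there is a simplified version of the classical
scheme in \cite{BL}. Without convexity, Niederman \cite{Ni04,Ni07} and
Bounemoura and Niederman \cite{BN} replace the covering by applications of
Dirichlet's theorem along each solution, but the exponents established in this
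way are smaller.\footnote{On the status of the exponents stated in \cite{Ni04},
see the introduction of \cite{GCB}.} The extension of \cite{GCB} to H\"older
perturbations in \cite{BMM} takes its geometric lemmas from \cite{GCB}.

The purpose of this note is to prove the theorem of \cite{GCB}, with the same
hypotheses and the same conclusion, by a much shorter argument.

\bigskip\noindent
{\it {\bf B}. Statement of the result.}
Let $n\ge3$ and $\omega:=\nabla h$. We write $\|\cdot\|$ for the Euclidean (or
Hermitian) norm and the associated operator norm, $|k|:=\sum_i|k_i|$, and
$\pi_L$ for the orthogonal projection onto a subspace $L$.

The function $h$ is \emph{steep} in $U$, with indices
$\alpha_1,\dots,\alpha_{n-1}\ge1$ and coefficients $C_1,\dots,C_{n-1},r>0$, if
$\inf_U\|\omega\|>0$ and
\begin{equation}\label{steep}
\max_{0\le\eta\le\xi}\ \min_{u\in\Gamma,\ \|u\|=\eta}\|\pi_\Gamma\,\omega(I+u)\|
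\ \ge\ C_j\,\xi^{\alpha_j}
\end{equation}
whenever $I\in U$, $0<\xi\le r$, and $\Gamma$ is a subspace of dimension
$j\in\{1,\dots,n-1\}$ orthogonal to $\omega(I)$. We denote by $U-\eta$ the set
of centres of the closed balls of radius $\eta$ contained in $U$. As in
\cite{GCB}, analyticity is meant with the uniform bounds listed in paragraph
{\bf C}.

\begin{theorem}[{\cite[Theorem 1]{GCB}}]\label{main}
Suppose that the Hamiltonian \eqref{ham} is real--analytic and that $h$ is steep
in $U$ with indices $\alpha_1,\dots,\alpha_{n-1}$. Put
\[
a:=\frac1{2n\,\alpha_1\cdots\alpha_{n-2}},\qquad b:=\frac a{\alpha_{n-1}} .
\]
There are $\eps_0,R_0,T,c>0$ with the following property. If $0\le\eps<\eps_0$,
every motion $(I_t,\varphi_t)$ of $H$ with $I_0\in U-2R_0\eps^b$ satisfies
\[
\|I_t-I_0\|\le R_0\,\eps^b\qquad\text{for}\qquad
|t|\le\frac T{\sqrt\eps}\,\exp\Big(\frac c{\eps^a}\Big).
\]
\end{theorem}

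\medskip\noindent
{\it {\bf C}. Quantitative formulation.}
For $D\subseteq\R^n$, let $D_\rho$ be the union of the closed complex balls of
radius $\rho$ centred in $D$. Let $\T^n_s$ be the complex strip
$\max_i|{\rm Im}\,\varphi_i|\le s$. For $u=\sum_k u_k(I)e^{ik\cdot\varphi}$ we
use the Fourier norm\footnote{This is the norm of \cite{P}. It does not exceed
the one used in \cite{GCB}, where the supremum is inside the sum.}
\[
|u|_{D;\rho,s}:=\sup_{I\in D_\rho}\ \sum_{k\in\Z^n}|u_k(I)|\,e^{|k|s}.
\]
The standing assumptions are those of \cite{GCB}. There are positive constants
$s,F,\omin,\omax,M$ such that:
\begin{itemize}
\item $h$ and $f$ are real--analytic near $U_r$ and $U_r\times\T^n_s$
respectively, and $|f|_{U;r,s}\le F$;
\item $\omin\le\|\omega\|\le\omax$ on $U$, and $\omega$ is $M$--Lipschitz on
$U_r$.
\end{itemize}
Define
\[
\ell:=\min\Big(r,\frac{\omin}M\Big),\qquad
\kappa:=3+\frac1\ell\,\max_{1\le j\le n-1}\Big(\frac{4\omax}{C_j}\Big)^{1/\alpha_j},
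\qquad
\eps_*:=\frac{\omin\,\ell}{2^9\,(6\kappa)^{1/a}F}.
\]
We shall prove Theorem~\ref{main} with
\[
\eps_0:=\eps_*\min\Big\{\Big(\frac s6\Big)^{1/a},\,(2\kappa)^{-1/b}\Big\},\quad
R_0:=\frac{\kappa\ell}{\eps_*^b},\quad
T:=s\sqrt{\frac{\ell}{\omin F}},\quad
c:=\frac{s\,\eps_*^a}6 .
\]
These values depend on the same data as those listed in \cite{GCB}. They are not
the same numbers, and we have not tried to optimize them.

\bigskip\noindent
{\it {\bf D}. On the proof.}
We quote one result, P\"oschel's Normal Form Lemma, which is also the analytic
input of \cite{GCB}. It is an averaging statement on a set where the small
divisors are assumed to be bounded below, and it involves neither steepness nor
convexity. Everything else is proved here.

The classical scheme attaches a resonance to each point of action space. We
attach one to each \emph{time interval} $J$: we let $L_J$ be the span of all
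integer vectors $k$, of order at most $K\sim\eps^{-a}$, whose divisor
$k\cdot\omega(I_t)$ falls below one fixed threshold at \emph{some} time
$t\in J$. By this very definition a single normal form is valid along the whole
arc, and the actions move almost parallel to $L_J$. To use steepness we need to
know that $\omega(I_t)$ is almost orthogonal to $L_J$ at \emph{every} time
$t\in J$. This follows by induction on $\dim L_J$. If it failed at some time,
the resonances available nearby would span a smaller space. By induction the
orbit could not leave that vicinity, so it would never meet the remaining
resonances.

The induction bounds the oscillation of the direction $\omega/\|\omega\|$, and
it accounts for the value of $a$. The relevant scale starts at $K^{-n}$, is
raised to the power $\alpha_j$ in dimension $j$, and must end at $\sqrt\eps$.
Dimension $n-1$ costs nothing, because a hyperplane determines its normal
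direction.

Several ingredients come from earlier work. That steepness pushes a drifting
orbit towards resonances of lower multiplicity is Nekhoroshev's idea.
Lemma~\ref{lem:diam} is a form of his estimate for almost plane curves
\cite{N77,N79}, and it uses the same auxiliary subspace as
\cite[Lemma~2.1]{GCB}. Weighting resonances by volume is due to P\"oschel, and
Lemma~\ref{lem:div} is the computation behind his Geometric Lemma \cite{P},
carried out inside a given subspace; compare \cite[Lemma~2.2]{GCB}. The powers
of $K$ in \eqref{sigma} were found in \cite{GCB}. Arguments that follow a single
solution appear in \cite{Ni04,Ni07,BN}, and the resonances crossed by an orbit
are exploited, for quasi--convex $h$, in \cite{BM}. What we believe to be new is
the use of $L_J$ and the induction in Lemma~\ref{lem:trap}. They replace the
zones, blocks and extended blocks, the small divisor estimates on extended
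blocks, the non--overlapping lemma, and the passage from block to block.

\bigskip\noindent
{\it {\bf E}.}
Section~\ref{sec:geo} fixes the parameters and proves two elementary geometric
lemmas. Section~\ref{sec:nf} applies the normal form along an arc of an orbit.
Section~\ref{sec:trap} contains the induction and completes the proof.

\section{Geometry of resonances}\label{sec:geo}

\subsection{Auxiliary parameters}

For $\eps=0$ the actions are constant, so we fix $0<\eps<\eps_0$ and put
\[
K:=\Big(\frac{\eps_*}\eps\Big)^a,\qquad
R:=\kappa\ell\,K^{-1/\alpha_{n-1}},\qquad
T_{\rm exp}:=\frac T{\sqrt\eps}\,e^{Ks/6}.
\]
Thus $R=R_0\eps^b$ and $T_{\rm exp}$ are the radius and the time in
Theorem~\ref{main}. The choice of $\eps_0$ gives
\begin{equation}\label{small}
K\ge1,\qquad Ks\ge6,\qquad 2R\le\ell .
\end{equation}
Let $\beta_j:=\alpha_j$ for $1\le j\le n-2$, and $\beta_{n-1}:=1$. Let
$p_j:=\beta_j\cdots\beta_{n-1}$ and $p_n:=1$, so that $1/a=2np_1$. Define
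\begin{equation}\label{sigma}
\sigma_j:=\left(\frac{(2\kappa)^j}{(6\kappa K)^n}\right)^{p_{j+1}}\in(0,1),
\qquad 0\le j\le n-1 .
\end{equation}
Then $\sigma_0^2=(6\kappa K)^{-1/a}$ and
$\sigma_{j-1}^{1/\beta_j}=(2\kappa)^{-p_{j+1}}\sigma_j$. Hence
\begin{equation}\label{rel}
\sigma_0^2=\frac{2^9\eps F}{\omin\,\ell},\qquad
2\kappa\,\sigma_{j-1}^{1/\beta_j}\le\sigma_j\quad(1\le j\le n-1),\qquad
2\kappa\,\sigma_{n-1}=(3K)^{-n}.
\end{equation}
In particular, $\sigma_0\le\sigma_1\le\dots\le\sigma_{n-1}<1/K$.

\subsection{Resonant spaces}\label{sec:spaces}

Let $\Z^n_K:=\{k\in\Z^n:|k|\le K\}$. A {\bf $K$--space} is a linear subspace of
$\R^n$ spanned by elements of $\Z^n_K$. The {\bf volume} of a $K$--space $L$ of
dimension $j\ge1$ is
\[
V(L):=(3K)^{-j}\min\,\vol(k_1,\dots,k_j),
\]
where $k_1,\dots,k_j$ runs over the bases of $L$ contained in $\Z^n_K$, and
$\vol$ is the $j$--dimensional volume of the parallelepiped they span. We set
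$V(\{0\}):=1$. Adding a vector to a minimizing basis gives
\begin{equation}\label{addk}
V(L+\R k)\le \frac{\dist(k,L)}{3K}\,V(L)\le V(L),\qquad k\in\Z^n_K\setminus L .
\end{equation}
Moreover $\vol(k_1,\dots,k_j)^2=\det(k_i\cdot k_m)$ is a positive integer.
Therefore
\begin{equation}\label{mono}
(3K)^{-\dim L}\le V(L)\le V(L')\le1\qquad\text{for $K$--spaces } L'\subseteq L .
\end{equation}

Now let $t\mapsto I_t\in U$ be a continuous curve defined on a compact interval
$J$. We write $\Omega_t:=\omega(I_t)/\|\omega(I_t)\|$ and
$\osc_JI:=\max_{t,t'\in J}\|I_t-I_{t'}\|$, and we define $\osc_J\Omega$ in the
same way. For nonzero $x,y\in\R^n$ one has
\[
\|x-y\|^2=(\|x\|-\|y\|)^2+\|x\|\,\|y\|\,\Big\|\frac x{\|x\|}-\frac y{\|y\|}\Big\|^2,
\]
and so
\begin{equation}\label{lip}
\osc_J\Omega\le\frac M{\omin}\,\osc_JI\le\frac1\ell\,\osc_JI .
\end{equation}
The {\bf resonant space} of the curve over $J$ is the $K$--space
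\begin{equation}\label{LJ}
L_J:=\spn\big\{k\in\Z^n_K:\ |k\cdot\Omega_t|<K\sigma_0\ \text{ for some } t\in J\big\}.
\end{equation}
If $J'\subseteq J$, then $L_{J'}\subseteq L_J$.

\subsection{Geometric properties of resonant spaces}

\noindent$\bullet$ \underline{\sl Diameter estimates}

\medskip\noindent
A curve that moves almost parallel to $L$, while its frequency stays almost
orthogonal to $L$, has small diameter. This is the only place where
\eqref{steep} is used.

\begin{lemma}\label{lem:diam}
Let $L$ be a subspace of dimension $j\in\{1,\dots,n-1\}$ and let $0<\delta<1$.
Let $I_t\in U$, $t\in J$, be a continuous curve with $\osc_JI\le\ell$ and
\[
\dist(I_t-I_{t'},L)\le\ell\delta,\qquad \|\pi_L\Omega_t\|\le\delta
\qquad\text{for all } t,t'\in J .
\]
Then $\osc_JI<\kappa\ell\,\delta^{1/\alpha_j}$ and
$\osc_J\Omega<\kappa\,\delta^{1/\beta_j}$.
\end{lemma}

\begin{proof}
Choose $t_0,t_1\in J$ with $\|I_{t_1}-I_{t_0}\|=\osc_JI$.

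\smallskip\noindent
{\bf Step 1.} {\sl There is a $j$--dimensional subspace
$\Gamma\perp\Omega_{t_0}$ with $\|\pi_L-\pi_\Gamma\|\le\delta$.}

If $\pi_L\Omega_{t_0}=0$, take $\Gamma=L$. Otherwise let $\nu$ be the unit
vector in the direction of $\pi_L\Omega_{t_0}$. Since
$0<\nu\cdot\Omega_{t_0}\le\delta<1$, the vectors $\nu$ and $\Omega_{t_0}$ span a
plane, and this plane is orthogonal to $L\cap\nu^\perp$. Let $\nu'$ be a unit
vector in it orthogonal to $\Omega_{t_0}$, and put
$\Gamma:=(L\cap\nu^\perp)\oplus\R\nu'$. Then
$\pi_L-\pi_\Gamma=\pi_{\R\nu}-\pi_{\R\nu'}$. The norm of this operator is the
sine of the angle between the two lines, which is
$\nu\cdot\Omega_{t_0}\le\delta$.

\smallskip\noindent
{\bf Step 2.} {\sl The bound on $\osc_JI$.}

Put $u_t:=\pi_\Gamma(I_t-I_{t_0})$, so that $\|u_t\|\le\ell\le r$. By the
hypotheses and Step~1, for all $t\in J$ we have
$\|I_t-I_{t_0}-u_t\|\le2\ell\delta$ and $\|\pi_\Gamma\Omega_t\|\le2\delta$.
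Hence
\[
\|\pi_\Gamma\,\omega(I_{t_0}+u_t)\|\le\|\pi_\Gamma\,\omega(I_t)\|+2M\ell\delta
\le4\omax\delta .
\]
Between $t_0$ and $t_1$, the norm $\|u_t\|$ takes every value from $0$ to
$\xi:=\|u_{t_1}\|$. So \eqref{steep}, at the point $I_{t_0}$, gives
$C_j\xi^{\alpha_j}\le4\omax\delta$ (this is trivial if $\xi=0$). Since
$\delta\le\delta^{1/\alpha_j}$, we get
\[
\osc_JI\le\xi+2\ell\delta
\le\Big(\Big(\frac{4\omax}{C_j}\Big)^{1/\alpha_j}+2\ell\Big)\delta^{1/\alpha_j}
<\kappa\ell\,\delta^{1/\alpha_j}.
\]

\smallskip\noindent
{\bf Step 3.} {\sl The bound on $\osc_J\Omega$.}

For $j\le n-2$ it follows from Step~2 and \eqref{lip}. Let $j=n-1$. Since
$\delta<1$, the curve $\Omega_t$ never meets the hyperplane $L$, so $L$ has a
unit normal $N$ with $N\cdot\Omega_t>0$ on $J$. Then
\[
\|\Omega_t-N\|^2=2(1-N\cdot\Omega_t)\le2\big(1-(N\cdot\Omega_t)^2\big)\le2\delta^2,
\]
and $\osc_J\Omega\le2\sqrt2\,\delta<\kappa\delta$.
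\end{proof}

\medskip
\noindent$\bullet$ \underline{\sl Small divisor estimates}

\medskip\noindent
If a vector is not almost orthogonal to $L$, its resonances inside $L$ lie in a
proper subspace.

\begin{lemma}\label{lem:div}
Let $L$ be a $K$--space, and let $\Omega\in\R^n$ and $\lambda>0$ satisfy
$V(L)\|\pi_L\Omega\|\ge\lambda$. Then there is a $K$--space $L'\subsetneq L$
such that
\[
|k\cdot\Omega|\ge\frac{K\lambda}{V(L')}\qquad
\text{for all } k\in\Z^n_K\cap(L\setminus L').
\]
\end{lemma}

\begin{proof}
Consider the $K$--spaces $L'\subseteq L$ with
$V(L')\|\pi_{L'}\Omega\|<\lambda$. The space $\{0\}$ is one of them and $L$ is
not. Choose one of maximal dimension.

Given $k\in\Z^n_K\cap(L\setminus L')$, let $L'':=L'+\R k$. Write $k=k'+d\,\nu$,
where $k'\in L'$, $d=\dist(k,L')$, and $\nu$ is a unit vector orthogonal to
$L'$. We have $d\,(\nu\cdot\Omega)=k\cdot\Omega-k'\cdot\pi_{L'}\Omega$ and
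$d,\|k'\|\le K$. Thus
\[
d\,\|\pi_{L''}\Omega\|\le d\,\|\pi_{L'}\Omega\|+d\,|\nu\cdot\Omega|
\le2K\|\pi_{L'}\Omega\|+|k\cdot\Omega| .
\]
By the maximality of $L'$ and by \eqref{addk},
\[
\lambda\le V(L'')\|\pi_{L''}\Omega\|
\le\frac{V(L')}{3K}\big(2K\|\pi_{L'}\Omega\|+|k\cdot\Omega|\big)
\le\frac23\lambda+\frac{V(L')}{3K}\,|k\cdot\Omega| ,
\]
which is the claim.
\end{proof}

\section{Normal forms and dynamics along an arc}\label{sec:nf}

We use the following result of P\"oschel \cite[p.~192]{P}, with his parameters
$p=q=2$.

\begin{nfl}
Let $H$ satisfy the standing assumptions of paragraph {\bf C}. Let
$D\subseteq U$, let $\Lambda$ be a sublattice of $\Z^n$, and let
$\gamma,\rho>0$. Suppose that $|k\cdot\omega(I)|\ge\gamma$ for all $I\in D$ and
$k\in\Z^n_K\setminus\Lambda$, and that
\begin{equation}\label{nfh}
Ks\ge6,\qquad \rho\le\min\Big(r,\frac\gamma{2MK}\Big),\qquad
\eps F\le\frac{\gamma\rho}{2^8K}.
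\end{equation}
Then there is a real--analytic symplectic embedding
$\Psi:D_{\rho/2}\times\T^n_{s/6}\to D_\rho\times\T^n_s$, which moves the actions
by at most $4K\eps F/\gamma\le\rho/64$, such that
\[
H\circ\Psi=h+g+f_*,\qquad g=\sum_{k\in\Lambda}g_k(I)e^{ik\cdot\varphi},\qquad
|f_*|_{D;\rho/2,s/6}\le e^{-Ks/6}\eps F .
\]
\end{nfl}

From now on $(I_t,\varphi_t)$ is a fixed motion with $I_0\in U-2R$. Let
$J_{\max}\subseteq[-T_{\rm exp},T_{\rm exp}]$ be the largest interval containing
$0$ on which the motion is defined and $\|I_t-I_0\|\le R$. The closed ball of
radius $R$ about $I_0$ is a compact subset of $U$. Hence $J_{\max}$ is compact,
and $\|I_t-I_0\|=R$ at any endpoint of $J_{\max}$ other than
$\pm T_{\rm exp}$. We apply the notation of \S\ref{sec:spaces} to the curve
$I_t$.

\begin{lemma}\label{lem:drift}
For every compact interval $J\subseteq J_{\max}$ and all $t,t'\in J$,
\[
\dist(I_t-I_{t'},L_J)<\ell\sigma_0 .
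\]
\end{lemma}

\begin{proof}
We may assume $L_J\ne\R^n$. Take
\[
D:=\{I_t:t\in J\},\qquad \Lambda:=L_J\cap\Z^n,\qquad
\gamma:=\omin K\sigma_0,\qquad \rho:=\ell\sigma_0/2 .
\]
The lower bound on the divisors holds by the definition \eqref{LJ} of $L_J$. The
three conditions \eqref{nfh} follow, in order, from \eqref{small}, from the
definition of $\ell$, and from the first relation in \eqref{rel}.

The image under $\Psi$ of the real part of its domain
contains\footnote{For $\bar I\in D$, let $X$ and $Y$ be the products with $\T^n$
of the closed real ball of radius $\rho/4$ and of the open real ball of radius
$\rho/8$ about $\bar I$. The compact set $\Psi(X)$ meets $Y$, the set
$\Psi(\partial X)$ does not, and $\Psi$ is a local diffeomorphism. So
$\Psi(X)\cap Y$ is nonempty, open and closed in the connected set $Y$, and
$Y\subseteq\Psi(X)$.} $D\times\T^n$. Therefore
$(\tilde I_t,\tilde\varphi_t):=\Psi^{-1}(I_t,\varphi_t)$, $t\in J$, is a real
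motion of $h+g+f_*$, and $\|\tilde I_t-I_t\|\le\rho/64$. At real points,
$\partial_\varphi g\in L_J$. Also, since $xe^{-xs/6}\le 6/(es)$ for $x\ge0$,
\[
\|\partial_\varphi f_*\|\le\frac6{es}\,e^{-Ks/6}\eps F .
\]
We integrate over a time at most $2T_{\rm exp}$, and use the value of $T$ and
\eqref{rel}:
\[
\dist(\tilde I_t-\tilde I_{t'},L_J)\le\frac{12}{es}\,TF\sqrt\eps
=\frac{12}e\,2^{-9/2}\,\ell\sigma_0<\frac{\ell\sigma_0}4 .
\]
Returning to $I_t-I_{t'}$ adds at most $\rho/32=\ell\sigma_0/64$.
\end{proof}

\section{The inductive trap argument and conclusion of the proof}\label{sec:trap}

\begin{lemma}\label{lem:trap}
Let $J\subseteq J_{\max}$ be a compact interval and let $j:=\dim L_J$. Then
\[
j\le n-1,\qquad \osc_J\Omega<\frac{\sigma_j}{V(L_J)},\qquad \osc_JI<R .
\]
\end{lemma}

\begin{proof}
We use induction on $j$, for all intervals at once. If $j=0$,
Lemma~\ref{lem:drift} gives $\osc_JI<\ell\sigma_0\le\ell/K\le R$, and then
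\eqref{lip} gives $\osc_J\Omega<\sigma_0$.

Let $1\le j\le n$, and assume the lemma for all intervals whose resonant space
has dimension less than $j$. Write $L:=L_J$.

\smallskip\noindent
{\bf Step 1.} {\sl The frequency is almost orthogonal to $L$ throughout $J$:}
\begin{equation}\label{key}
V(L)\,\|\pi_L\Omega_t\|<2\sigma_{j-1}\qquad\text{for all } t\in J .
\end{equation}
Suppose that this fails at $\tau\in J$. Lemma~\ref{lem:div}, with
$\lambda=2\sigma_{j-1}$, gives a $K$--space $L'\subsetneq L$ such that
\[
|k\cdot\Omega_\tau|\ge2K\theta\quad\text{for all } k\in\Z^n_K\cap(L\setminus L'),
\qquad\text{where }\ \theta:=\frac{\sigma_{j-1}}{V(L')}\ge\sigma_0 .
\]
Let $J'$ be the largest subinterval of $J$ containing $\tau$ on which
$\|\Omega_t-\Omega_\tau\|\le\theta$; it is compact. For $t\in J'$ and $k$ as
above, $|k\cdot\Omega_t|\ge K\theta\ge K\sigma_0$. So none of these $k$ is among
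the vectors that define $L_{J'}$ in \eqref{LJ}. Those vectors all belong to $L$,
and hence $L_{J'}\subseteq L'$.

In particular $i:=\dim L_{J'}\le j-1$. The inductive hypothesis and \eqref{mono}
give
\[
\osc_{J'}\Omega<\frac{\sigma_i}{V(L_{J'})}\le\frac{\sigma_{j-1}}{V(L')}=\theta .
\]
Thus $\|\Omega_t-\Omega_\tau\|<\theta$ at both endpoints of $J'$. By continuity
and the maximality of $J'$, this forces $J'=J$. But then
$L=L_{J'}\subseteq L'$, a contradiction. This proves \eqref{key}.

\smallskip\noindent
{\bf Step 2.} {\sl The three assertions.}

If $j=n$, then \eqref{key} reads $V(\R^n)<2\sigma_{n-1}$. This is impossible,
because $V(\R^n)\ge(3K)^{-n}=2\kappa\sigma_{n-1}$ by \eqref{mono} and
\eqref{rel}. Hence $j\le n-1$.

Put $\delta:=2\sigma_{j-1}/V(L)\ge\sigma_0$. Since $2/V(L)\ge1$ and
$\beta_j\ge1$, relations \eqref{rel} and \eqref{mono} give
\begin{equation}\label{chain}
\kappa\,\delta^{1/\beta_j}\le\frac{2\kappa\,\sigma_{j-1}^{1/\beta_j}}{V(L)}
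\le\frac{\sigma_j}{V(L)}\le\sigma_{n-1}(3K)^{n-1}<\frac1K .
\end{equation}
In particular $\delta<1$. The other hypotheses of Lemma~\ref{lem:diam} follow
from $\osc_JI\le2R\le\ell$, from Lemma~\ref{lem:drift} and from \eqref{key}.
That lemma and \eqref{chain} yield
\[
\osc_J\Omega<\kappa\,\delta^{1/\beta_j}\le\frac{\sigma_j}{V(L)},\qquad
\osc_JI<\kappa\ell\,\delta^{1/\alpha_j}\le\kappa\ell\,K^{-\beta_j/\alpha_j}\le R .
\]
The last inequality holds because $\beta_j/\alpha_j$ equals $1$ or
$1/\alpha_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{lem:trap}, applied to $J=J_{\max}$, shows that $\|I_t-I_0\|<R$ on
$J_{\max}$, endpoints included. Hence $J_{\max}=[-T_{\rm exp},T_{\rm exp}]$.
Since $R=R_0\eps^b$ and $T_{\rm exp}=T\eps^{-1/2}\exp(c/\eps^a)$, the theorem
follows, with the constants of paragraph {\bf C}.
\end{proof}

\end{document}
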